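\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\du}{\overline{\delta}}
\newcommand{\dl}{\underline{\delta}}
\newcommand{\el}{\underline{e}}

\title{Market Selection and Changing Ambiguity Attitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine for which recursive preferences markets select the trader with correct beliefs. To a recursive utility, whose certainty equivalent need be neither concave nor differentiable, we attach two survival indices, and we prove that both are exact. The upper index is the best modulus with which the preference satisfies Blackwell's discounting condition after a change of utility scale. Under discounting, it follows that the selection theorem of Sandroni (2000) and Blume and Easley (2006) holds if and only if absolute ambiguity aversion is constant or increasing. The lower index identifies the attitudes that no less patient Bayesian can invade: those that value every utility gain at least at its geometric mean. Except for expected utility with correct beliefs, all of them display non-constant decreasing absolute ambiguity aversion.
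\end{abstract}

\section{Introduction}

Since Alchian (1950) and Friedman (1953), a standard defense of rational expectations has been that markets eliminate whoever departs from them. Sandroni (2000) and Blume and Easley (2006) made this a theorem for discounted expected utility. With complete markets and bounded endowments, a trader with correct beliefs survives against equally patient traders and drives out less patient ones. Whether ambiguity attitudes matter in the long run depends on how far this theorem extends. It is known to extend to some models (Condie, 2008) and to fail in others (Guerdjikova and Sciubba, 2015; Borovi\v{c}ka, 2020). This paper finds the exact boundary.

We work with the monotone, Bernoulli, Archimedean (MBA) preferences for which Fabbri, Principi and Stanca (2024) represent changing ambiguity attitudes. We fix no functional form, and we allow kinks and non-convexities. Our conditions concern one trader's preference alone. They involve no equilibrium object.

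\paragraph{Survival indices.} Consider a trader with utility $V_t=U(c_t,V_{t+1})$, where $V_{t+1}$ is the vector of continuation utilities. She faces a \emph{Bayesian}, by which we mean a discounted expected utility maximizer with correct beliefs. Blackwell's discounting condition with modulus $B$ reads
\[
U(c,\varphi+k)\le U(c,\varphi)+Bk\qquad\text{for constants }k\ge0 .
\]
The modulus depends on the scale in which utility is measured. Let $\du$ be its best value over all scales. Theorem \ref{main} shows that $\du$ is the exact threshold for selection. A Bayesian with discount factor above $\du$ drives the trader out of every economy. A Bayesian with discount factor below $\du$ can be driven out himself, on every path, in a finite Markov economy.

A second index $\dl(p)$ comes from the inequality
\[
U(c,\varphi+h)\ge U(c,\varphi)+\Gamma\,G_p(h)\qquad\text{for vectors }h\ge0,
\]
where $G_p$ is the geometric mean under the true law $p$. It is the exact threshold below which a Bayesian cannot invade. For expected utility, it is the entropy index of Blume and Easley.

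\paragraph{Absolute ambiguity attitudes.} Let $U(c,\varphi)=(1-\beta)u(c)+\beta I(\varphi)$, where the certainty equivalent $I$ carries the ambiguity attitude. Theorem \ref{absolute} shows that an equally patient Bayesian survives in every economy if and only if $I$ displays constant or increasing absolute ambiguity aversion. Ambiguity then leaves no trace in the limit allocation. One instance of strictly decreasing aversion, however small, suffices to eliminate him in some economy. This holds for every $\beta$ and $u$ for which utility is well defined.

Theorem \ref{stable} asks which attitudes withstand the market. The trader drives out every less patient Bayesian, as she would if she were herself a Bayesian, if and only if
\[
I(\varphi+h)\ge I(\varphi)+G_p(h).
\]
For constant $h$, this is decreasing absolute ambiguity aversion, the pattern documented by Baillon and Placido (2019). Under constant absolute ambiguity aversion, only expected utility with correct beliefs qualifies.

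\paragraph{Relative ambiguity attitudes.} When there is a worst consequence and utility is unbounded above, the last inequality forces $G_p\le I\le E_p$. Resistance to invasion thus implies ambiguity aversion, and caps it at the level of a relative ambiguity aversion of one. If the time aggregator is Cobb--Douglas, relative attitudes take over the role of absolute ones: the Bayesian always survives if and only if relative ambiguity aversion is constant or increasing.

\paragraph{Related literature.} Anderson (2005), Condie (2008) and Da Silva (2011) study long-run allocations under multiplier, maxmin and variational preferences. The closest work is Guerdjikova and Sciubba (2015). In the smooth model they show that ambiguity acts as a change of belief together with a change of discount factor. They find that traders with constant or increasing absolute aversion have no effect on limit prices, and that traders whose prudence exceeds twice their aversion survive. The mechanism is theirs, and the sufficiency parts of Theorems \ref{absolute} and \ref{stable} extend their findings to MBA preferences.

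Beker and Chattopadhyay (2023) consider a broad class of recursive preferences. According to the account in Fabbri, Principi and Stanca (2024), they obtain survival of arbitrary full-support beliefs under decreasing absolute aversion when uncertainty is large. Dindo (2019) gives sufficient conditions for survival in terms of endogenous effective beliefs and discount factors. Borovi\v{c}ka (2020) solves a two-trader Brownian economy with homothetic Epstein--Zin preferences, by examining a trader of negligible size. We use this idea too. To our knowledge, the indices, their exactness, and the resulting characterizations of preferences are new.

Changing the utility scale to reveal discounting goes back to Koopmans, Diamond and Williamson (1964). Our duality between scales and economies is in the spirit of the joint spectral radius (Rota and Strang, 1960) and of ergodic optimization (Jenkinson, 2019), and its proof uses the vanishing discount method. The absence of concavity and smoothness prevents the usual appeal to a planner's first-order conditions. We replace them with an exchange inequality (Lemma \ref{exchange}) and with an invasion criterion that needs differentiability at finitely many points only (Lemma \ref{invasion}).

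\section{Mathematical preliminaries}

Let $S$ be a finite set of at least two states. We give $\R^S$ the pointwise order and the supnorm, identify numbers with constant vectors, and apply functions and quotients coordinatewise. Throughout, $p$ is a probability on $S$ with full support, $E_p\varphi=p\cdot\varphi$, and $G_p(h)=\prod_s h(s)^{p(s)}$ for $h\ge0$. The arithmetic--geometric mean inequality gives
\begin{equation}\label{amgm}
g\cdot h\ge G_p(g/p)\,G_p(h)\qquad(g,h\ge0),
\end{equation}
with equality at $h=p/g$ when all entries of $g$ are positive.

A \emph{certainty equivalent} on an interval $K$ is a monotone and continuous $I:K^S\to K$ with $I(k)=k$ for all $k\in K$. MBA preferences over Anscombe--Aumann acts are those represented by a certainty equivalent of statewise utility (Cerreia-Vioglio et al., 2011). By Xue (2020) and Fabbri, Principi and Stanca (2024), changing attitudes correspond to the following properties, which we take as definitions. Inequalities are imposed whenever their arguments are in the domain.

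The functional $I$ displays \emph{decreasing absolute ambiguity aversion} if $I(\varphi+k)\ge I(\varphi)+k$ for all constants $k\ge0$. When $K\subseteq[0,\infty)$, it displays \emph{decreasing relative ambiguity aversion} if $I(\gamma\varphi)\ge\gamma I(\varphi)$ for all $\gamma\ge1$. The reverse inequalities define \emph{increasing} aversion, and equalities define \emph{constant} aversion. Constant aversion therefore counts as both increasing and decreasing.

A certainty equivalent on a compact interval is \emph{regular} if, for some $L\ge1$,
\[
L^{-1}\|h\|\le I(\varphi+h)-I(\varphi)\le L\|h\|\qquad(h\ge0).
\]
This is a full-support condition. A regular $I$ is Lipschitz, hence differentiable almost everywhere, with partial derivatives in $[1/L,L]$.

\section{Recursive MBA preferences and market selection}

\subsection{Traders and economies}

A \emph{history} is a finite sequence $\sigma$ of states. Its length is $|\sigma|$, its successors are $\sigma s$, and the initial history is $\varnothing$. For a function $Y$ of histories, $Y(\sigma\cdot)\in\R^S$ lists its values at the successors of $\sigma$, and $Y_t$ is its realized value at date $t$. A \emph{plan} assigns consumption $c(\sigma)\in[0,1]$ to each history.

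A \emph{recursive trader} has an interval $K=[a,b]$, a regular certainty equivalent $I$ on $K$, and an aggregator $W:[0,1]\times K\to K$. Her utility solves
\begin{equation}\label{rec}
V(\sigma)=U(c(\sigma),V(\sigma\cdot)),\qquad U(c,\varphi)=W(c,I(\varphi)).
\end{equation}

\begin{assumption}[aggregator]
$W$ is continuous, $W(0,a)=a$, and $W(1,b)=b$. The derivative $W_z$ in the second argument is continuous and positive on $[0,1]\times K$. The derivative $W_c$ is continuous and positive on $(0,1]\times K$, and tends to infinity uniformly as $c\to0$.
\end{assumption}

\begin{assumption}[well-defined utility]\label{unique}
For every plan, \eqref{rec} has exactly one solution with values in $K$.
\end{assumption}

The true law has one-step conditional probabilities $p_\sigma(s)$ that are bounded away from zero. A \emph{Bayesian} with discount factor $\delta\in(0,1)$ has utility $(1-\delta)E\sum_t\delta^tu_0(c_t)$ under the true law. His felicity $u_0$ is strictly concave and $C^1$ on $(0,1]$, with $u_0'>0$ and $u_0'(0+)=\infty$. We set $u_0(0)=u_0(0+)$, which may be $-\infty$.

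An \emph{economy} consists of finitely many recursive traders and Bayesians, a true law, and an aggregate endowment $e(\sigma)$ with values in an interval $[\el,\bar e]\subset(0,1)$. It is \emph{bilateral} if it has one Bayesian, trader $0$, and one recursive trader, trader $1$. It is \emph{Markov} if $e(\sigma)$ and $p_\sigma$ depend only on a \emph{regime} $x$ in a finite set $X$, which moves to a regime $xs$ when state $s$ occurs.

An \emph{optimum} is a Pareto-efficient allocation of $e$ in which every trader strictly prefers his or her plan to the zero plan. Trader $i$ \emph{vanishes} on a path if $c^i_t\to0$, and \emph{survives} otherwise. The Bayesian \emph{cannot invade} a bilateral economy if his probability of vanishing tends to one, uniformly over optima, as $c^0(\varnothing)\to0$.

\subsection{Survival indices}

Let $\nu(c)$ be the recursive trader's utility from the constant plan $c$. For $\zeta\in(0,1/2)$, put $Z_\zeta=[\zeta,1-\zeta]$ and $K_\zeta=[\nu(\zeta),\nu(1-\zeta)]$. A \emph{scale} is a $C^1$ function $\psi$ with $\psi'>0$. Given a scale on $K_\zeta$, the utility $\psi(V)$ is generated by
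\[
U^\psi(c,\varphi)=\psi\big(U(c,\psi^{-1}(\varphi))\big),\qquad c\in Z_\zeta,\ \varphi\in\psi(K_\zeta)^S .
\]
Let $B_\zeta(\psi)$ be the smallest $B$, and $\Gamma_\zeta(\psi,p)$ the largest $\Gamma$, such that
\[
U^\psi(c,\varphi+k)\le U^\psi(c,\varphi)+Bk,\qquad
U^\psi(c,\varphi+h)\ge U^\psi(c,\varphi)+\Gamma G_p(h)
\]
on this domain, for all constants $k\ge0$ and vectors $h\ge0$. The \emph{upper} and \emph{lower survival indices} are
\[
\du=\sup_\zeta\,\inf_\psi B_\zeta(\psi),\qquad \dl(p)=\inf_\zeta\,\sup_\psi\Gamma_\zeta(\psi,p).
\]

\begin{theorem}\label{main}
Fix a recursive trader and $\delta\in(0,1)$. In each statement, the Bayesian has discount factor $\delta$.
\begin{enumerate}
\item If $\delta>\du$, she vanishes almost surely in every optimum of every economy that contains her and a Bayesian.
\item If $\delta<\du$, there is a bilateral Markov economy in which the Bayesian vanishes on every path, in every optimum with $c^0(\varnothing)$ small enough.
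\item If $\delta<\dl(p)$, the Bayesian cannot invade any bilateral economy whose states are i.i.d.\ with law $p$.
\item If $\delta>\dl(p)$, there is a bilateral Markov economy with i.i.d.\ states of law $p$ in which the Bayesian survives almost surely in every optimum.
\end{enumerate}
The economies in (ii) and (iv) have optima with $c^0(\varnothing)$ arbitrarily small.
\end{theorem}

Blackwell's (1965) condition is usually a device for solving a recursion. Parts (i) and (ii) give it an economic meaning: it holds with modulus below $\delta$, in suitable scales, exactly when Bayesians who are slightly less patient than $\delta$ always eliminate the trader. The theorem also reduces all endowment processes to finite Markov ones.

\begin{example}[maxmin]
Let $W(c,z)=(1-\beta)u(c)+\beta z$ and $I(\varphi)=\min_{q\in Q}q\cdot\varphi$, where $Q$ is a compact set of full-support probabilities. Then
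\[
\du=\beta,\qquad \dl(p)=\beta\exp\Big(-\max_{q\in Q}\sum_sp(s)\log\frac{p(s)}{q(s)}\Big).
\]
The identity scale achieves these values, by \eqref{amgm}. No scale does better. Indeed, at the constant vector $\psi(u(c))$, the derivative of $U^\psi(c,\cdot)$ in direction $h$ is $\beta\min_qq\cdot h$ for every $\psi$, and we can take $h=1$ or $h=p/q$. For a single prior we recover the entropy index of Blume and Easley. \hfill$\blacktriangleleft$
\end{example}

When $I$ is smooth, part (iii) becomes global and the upper index can be computed for a fixed true law. Define
\[
\du(p)=\sup_\zeta\,\inf_\psi\,\max_{c,\varphi}\,G_p\big(\nabla_\varphi U^\psi(c,\varphi)/p\big).
\]

\begin{proposition}\label{smooth}
Let $I$ be $C^1$ on $K^S$. Consider economies with i.i.d.\ states of law $p$ that contain the trader and a Bayesian with discount factor $\delta$.
\begin{enumerate}
\item If $\delta<\dl(p)$, he vanishes almost surely in every optimum.
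\item If $\delta>\du(p)$, she vanishes almost surely in every optimum.
\item If $\dl(p)<\delta<\du(p)$, there is a bilateral Markov economy that he cannot invade, and another in which he survives almost surely in every optimum.
\end{enumerate}
\end{proposition}

\begin{remark}[scope]
We study optima, as do Blume and Easley. Statements about all optima carry over to complete-market equilibria through the first welfare theorem. Without convexity, equilibria may fail to exist, and we do not claim that every optimum can be decentralized. The recursive trader's utility is bounded and regular up to zero consumption, so homothetic specifications are covered only after a modification near zero. For a general aggregator, we do not classify the case where $\delta$ equals an index. The next section settles the case $\delta=\du=\beta$ under discounting. \hfill$\blacktriangleleft$
\end{remark}

\section{Absolute ambiguity attitudes}

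A recursive trader is \emph{discounted} if $W(c,z)=(1-\beta)u(c)+\beta z$, where $\beta\in(0,1)$, $u$ is strictly concave, and $K=[u(0),u(1)]$. Assumption \ref{unique} holds by contraction if absolute ambiguity aversion is increasing, or if $\beta L<1$. See Marinacci and Montrucchio (2010) for other sufficient conditions. We always have $\dl(p)\le\beta\le\du$ (Lemma \ref{harnack}). The next two theorems characterize the two equalities.

\begin{theorem}\label{absolute}
For a discounted trader, the following are equivalent:
\begin{enumerate}
\item $I$ displays increasing absolute ambiguity aversion.
\item $\du=\beta$.
\item A Bayesian with discount factor $\beta$ survives almost surely in every optimum of every bilateral economy.
\end{enumerate}
If they fail, there is a Markov economy with an optimum in which a Bayesian strictly more patient than the trader vanishes on every path.
\end{theorem}

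Under (i), much more than survival is true, and for any number of traders.

\begin{proposition}\label{limit}
Let trader $0$ be a Bayesian, and let traders $1,\dots,N$ be discounted traders with increasing absolute ambiguity aversion. Suppose all have the same discount factor. In every optimum there are random weights $\lambda_j\in[0,\infty)$ such that, almost surely, the distance between the date-$t$ allocation and the maximizer of
\[
u_0(c^0)+\sum_j\lambda_ju_j(c^j)\quad\text{subject to}\quad\sum_ic^i=e_t
\]
tends to zero. In particular, $\liminf_t c^0_t>0$ almost surely.
\end{proposition}

The limit is the sharing rule of an economy in which everyone is a Bayesian. This covers regular maxmin, Choquet, $\alpha$-maxmin and variational preferences, whether or not they are convex. When traders are equally patient, ambiguity can have a lasting effect on the sharing rule in the presence of a Bayesian only if someone's absolute aversion decreases somewhere.

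We now reverse the roles. Say that $I$ is \emph{geometrically superadditive} under $p$ if
\begin{equation}\label{geo}
I(\varphi+h)\ge I(\varphi)+G_p(h)\qquad(h\ge0).
\end{equation}

\begin{theorem}\label{stable}
Let states be i.i.d.\ with law $p$. For a discounted trader, the following are equivalent:
\begin{enumerate}
\item $I$ is geometrically superadditive under $p$.
\item $\dl(p)=\beta$.
\item In every optimum of every economy that contains her, each Bayesian with discount factor below $\beta$ vanishes almost surely.
\item No Bayesian with discount factor below $\beta$ can invade a bilateral economy.
\end{enumerate}
Under these conditions, every less patient discounted trader with increasing absolute ambiguity aversion also vanishes almost surely. Moreover, she survives almost surely if each of her rivals is a Bayesian or a discounted trader with increasing absolute ambiguity aversion, and none is more patient than she is.
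\end{theorem}

\begin{corollary}\label{daaa}
A geometrically superadditive certainty equivalent displays decreasing absolute ambiguity aversion. If this aversion is constant, then $I=E_p$.
\end{corollary}

Thus every regular maxmin, Choquet or variational trader, other than the one with $I=E_p$, can be invaded by a strictly less patient Bayesian. The class defined by \eqref{geo} is nevertheless large. It is closed under maxima, minima and averages, so it contains kinked and non-convex preferences.

\begin{example}[smooth ambiguity]\label{kmm}
Following Klibanoff, Marinacci and Mukerji (2005), let $I(\varphi)=\Phi^{-1}\big(\int\Phi(q\cdot\varphi)\,d\mu(q)\big)$, where $\Phi$ is $C^2$, $\Phi'>0$, and $\int q\,d\mu=p$. Differentiation shows that $\log\Phi'\circ\Phi^{-1}$ is convex if and only if $1/\Phi'$ is concave. In that case, two applications of Jensen's inequality give
\[
\nabla I(\varphi)\cdot h=\frac{\int\Phi'(q\cdot\varphi)\,(q\cdot h)\,d\mu}{\Phi'(I(\varphi))}
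\ge\frac{\exp\int\log\Phi'(q\cdot\varphi)\,d\mu}{\Phi'(I(\varphi))}\,G_p(h)\ge G_p(h),
\]
so \eqref{geo} holds. Concavity of $1/\Phi'$ is the weak form of the prudence condition of Guerdjikova and Sciubba (2015).

For second-order expected utility, where $\mu$ is carried by point masses, the condition is also necessary. Taking $h$ proportional to $p/\nabla I(\varphi)$ in \eqref{geo} gives $E_p\log\Phi'(\varphi)\ge\log\Phi'(I(\varphi))$. This is Jensen's inequality with weights $p$ for the continuous function $\log\Phi'\circ\Phi^{-1}$, so that function is convex. Both $\sqrt t$ and $t+\sqrt t$, the examples of Fabbri, Principi and Stanca (2024), meet the condition on every compact subinterval of $(0,\infty)$. \hfill$\blacktriangleleft$
\end{example}

\section{Relative ambiguity attitudes}

Suppose an ambiguity attitude is defined on all utility levels above a worst consequence, normalized to zero. If it is to resist invasion whatever the range of the trader's felicity, \eqref{geo} must hold on that whole domain.

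\begin{corollary}\label{bounds}
If $I$ is geometrically superadditive on $[0,\infty)$, then $G_p\le I\le E_p$, and both bounds are themselves geometrically superadditive. If $I$ is geometrically superadditive on $\R$, then $I=E_p$.
\end{corollary}

The upper bound is ambiguity aversion in the sense of Ghirardato and Marinacci (2002). It is a conclusion here, not an assumption. The lower bound is second-order expected utility with $\Phi=\log$, whose relative ambiguity aversion is constant and equal to one. By Example \ref{kmm}, a power mean with weights $p$ resists invasion exactly when its coefficient of relative aversion lies in $[0,1]$.

Relative attitudes decide selection when time is aggregated multiplicatively.

\begin{corollary}\label{relative}
Let a recursive trader have $W(c,z)=u(c)^{1-\beta}z^\beta$, with $u$ strictly concave, $u(0)>0$, and $K=[u(0),u(1)]$. The following are equivalent:
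\begin{enumerate}
\item $I$ displays increasing relative ambiguity aversion.
\item A Bayesian with discount factor $\beta$ survives almost surely in every optimum of every bilateral economy.
\end{enumerate}
If relative ambiguity aversion is constant, then $\dl(p)=\beta$ if and only if $I=G_p$.
\end{corollary}

\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}

Appendix A develops the tools. Appendix B applies them to the statements in the main text.

\subsection{Mathematical appendix}

\subsubsection{Toolkit lemmas}

\begin{lemma}\label{basic}
Run \eqref{rec} backward for $T$ dates, from arbitrary terminal values in $K$. As $T\to\infty$, the resulting value at $\sigma$ converges to $V(\sigma)$, uniformly over plans, histories and terminal values. Hence $V(\sigma)$ depends only on consumption from $\sigma$ on, and it is monotone and continuous in the product topology. The function $\nu$ increases strictly and continuously from $a$ to $b$, and the iterates $W(c,\cdot)^n$ converge uniformly to $\nu(c)$.
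\end{lemma}

\begin{proof}
The terminal values $a$ and $b$ give sequences that are increasing and decreasing in $T$, and that bracket all other choices. Their limits solve \eqref{rec}, so both equal $V$. The gap between them is continuous on the compact space of plans, and Dini's theorem gives uniform convergence. Monotonicity and continuity pass to the limit. For constant plans we obtain the claim about iterates and $\nu(c)=W(c,\nu(c))$. Strict monotonicity of $\nu$ follows from that of $W$.
\end{proof}

\begin{lemma}\label{harnack}
For $c\in Z_\zeta$ we have $\Gamma_\zeta(\psi,p)\le W_z(c,\nu(c))\le B_\zeta(\psi)$. For each compact interval $J\subset(a,b)$ there are $\zeta_0$ and $n$ such that $J\subset K_{\zeta_0}$ and
\[
\Big(\frac{\Gamma_\zeta(\psi,p)}{\max W_z}\Big)^n\le\frac{\psi'(v')}{\psi'(v)}\le\Big(\frac{B_\zeta(\psi)}{\min W_z}\Big)^n
\]
for all $\zeta\le\zeta_0$, all scales $\psi$ on $K_\zeta$, and all $v,v'\in J$.
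\end{lemma}

\begin{proof}
Differentiating $U^\psi$ along constant vectors gives
\[
\Gamma_\zeta(\psi,p)\le\frac{\psi'(W(c,z))}{\psi'(z)}\,W_z(c,z)\le B_\zeta(\psi)\qquad(c\in Z_\zeta,\ z\in K_\zeta).
\]
Taking $z=\nu(c)$ proves the first claim. Choose $\zeta_0$ with $J\subset\operatorname{int}K_{\zeta_0}$. For large $n$, the map $W(\zeta_0,\cdot)^n$ takes values below $J$, and $W(1-\zeta_0,\cdot)^n$ takes values above $J$. So for all $v,v'\in J$ some $c\in Z_{\zeta_0}$ satisfies $W(c,\cdot)^n(v)=v'$. This orbit stays in $K_{\zeta_0}$. Multiply the displayed inequalities along it.
\end{proof}

\begin{lemma}\label{drift}
Let $Y$ be a real function of histories and $y\in(-\infty,\infty]$. Suppose $|Y_{t+1}-Y_t|\le C$ on $\{Y_t\le y\}$. Call the conditional mean of this increment the drift.
\begin{enumerate}
\item If the drift is at most $-\eta<0$ on $\{Y_t\le y\}$ and $Y_0\le y$, then $P(Y_t\to-\infty)\ge1-e^{\gamma(Y_0-y)}$, where $\gamma>0$ depends only on $C$ and $\eta$.
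\item If the drift is nonnegative on $\{Y_t\le y\}$ and $y<\infty$, then $P(Y_t\to-\infty)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For small $\gamma$, the process $e^{\gamma Y}$, stopped when $Y$ exceeds $y$, is a supermartingale. So $Y$ exceeds $y$ with probability at most $e^{\gamma(Y_0-y)}$. Otherwise, the strong law for bounded martingale differences gives $\limsup Y_t/t\le-\eta$ almost surely.

(ii) Started at any date below $y$ and stopped upon exceeding $y$, the process is a submartingale bounded above. It therefore has a finite limit almost surely. A path with $Y_t\to-\infty$ stays below $y$ from some date on.
\end{proof}

\subsubsection{Optima}

For a Bayesian, write $U(c,\varphi)=(1-\delta)u_0(c)+\delta E_{p_\sigma}\varphi$ at history $\sigma$. For each trader, let $m^i(\sigma)$ be the derivative of $U^i$ in current consumption at $(c^i(\sigma),V^i(\sigma\cdot))$. It is bounded away from zero, and it is large exactly when $c^i(\sigma)$ is small. In a scale $\psi$ it becomes $\psi'(V^i(\sigma))m^i(\sigma)$.

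By regularity, a change in $V^i(\sigma)$ caused by consumption from $\sigma$ on changes $V^i(\varnothing)$ in the same direction, by a factor between $C^{-|\sigma|}$ and $C^{|\sigma|}$ for some constant $C$. In particular, an optimum admits no Pareto improvement at any history.

\begin{lemma}\label{interior}
In an optimum, $c^i(\sigma)>0$ for all $i$ and $\sigma$.
\end{lemma}

\begin{proof}
Suppose $c^i(\sigma)=0$. Then $i$'s utility from the zero plan is finite, some $j$ consumes at $\sigma$, and $i$ consumes at some $\tau\ne\sigma$. Move $\varepsilon$ from $j$ to $i$ at $\sigma$, and $M\varepsilon$ from $i$ to $j$ at $\tau$. Trader $j$ loses $O(\varepsilon)$ and gains at least a constant times $M\varepsilon$, so he benefits for a large fixed $M$ and small $\varepsilon$. Trader $i$ loses $O(M\varepsilon)$, while her gain divided by $\varepsilon$ tends to infinity. This contradicts efficiency.
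\end{proof}

\begin{lemma}[exchange inequality]\label{exchange}
Fix an optimum, a history $\sigma$, a trader $i$, and a nonempty set $\mathcal J$ of other traders. Measure each trader's utility in any scale. Suppose that, at their current consumption and continuation values,
\[
U^j(c,\varphi)-U^j(c,\varphi-k)\le Bk\quad(j\in\mathcal J),\qquad
U^i(c,\varphi+h)-U^i(c,\varphi)\ge A(h)
\]
for all small constants $k\ge0$ and small vectors $h\ge0$. Here $A$ is continuous and positively homogeneous. Then $R=\sum_{j\in\mathcal J}m^i/m^j$ satisfies
\[
A(R(\sigma\cdot))\le B\,R(\sigma).
\]
In particular, in the original scales, there is a constant $C\geq 1$, independent of the optimum, such that
\begin{equation}\label{incr}
C^{-1}\le R(\sigma s)/R(\sigma)\le C\qquad\text{for all }\sigma\text{ and }s.
\end{equation}
\end{lemma}

\begin{proof}
Fix $B'>B$ and a small $k>0$. Each $j\in\mathcal J$ gives $i$ the amount $k/m^j(\sigma s)$ at every $\sigma s$, and receives $B'k/m^j(\sigma)$ from $i$ at $\sigma$. This is feasible by Lemma \ref{interior}.

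Trader $j$'s continuation values fall by $k+o(k)$. By monotonicity and continuity of marginal utility, his value at $\sigma$ rises by at least $(B'-B)k+o(k)>0$. Trader $i$'s continuation values rise by $kR(\sigma\cdot)+o(k)$. Her value at $\sigma$ changes by at least $kA(R(\sigma\cdot))-kB'R(\sigma)+o(k)$. Efficiency forces $A(R(\sigma\cdot))\le B'R(\sigma)$. Let $B'\downarrow B$.

For \eqref{incr}, take $\mathcal J=\{j\}$. The hypotheses always hold with some fixed $B$ and with $A$ a fixed positive multiple of $\|\cdot\|$. This gives the upper bound. Exchanging $i$ and $j$ gives the lower bound, and both bounds pass to sums.
\end{proof}

\subsubsection{Invasion}

A \emph{regime structure} consists of a finite set $X$, transitions $(x,s)\mapsto xs$, endowments $e_x\in(0,1)$, and vectors $\varphi_x\in(a,b)^S$ at which $I$ is differentiable, such that
\[
\varphi_x(s)=U(e_{xs},\varphi_{xs})\qquad\text{for all }x\text{ and }s.
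\]
Put $m_x=W_c(e_x,I(\varphi_x))$ and $d_x=W_z(e_x,I(\varphi_x))\nabla I(\varphi_x)$. All entries of $d_x$ are positive. An initial regime, full-support laws $p_x$, and a Bayesian with $u_0=\log$ turn the structure into a bilateral Markov economy.

\begin{lemma}\label{invasion}
This economy has optima with $c^0(\varnothing)$ arbitrarily small. For every $\eta>0$ there is $\varepsilon>0$ with the following property. In every optimum, if $\sigma$ is in regime $x$ and $c^0(\sigma)<\varepsilon$, then for all $s$,
\[
\left|\log\frac{m_{xs}\,c^0(\sigma s)}{m_x\,c^0(\sigma)}-\log\frac{\delta\,p_x(s)}{d_x(s)}\right|<\eta .
\]
\end{lemma}

\begin{proof}
By Assumption \ref{unique}, trader $1$'s value from consuming the whole endowment is $\hat V(\sigma)=U(e_x,\varphi_x)$ in regime $x$. Let $\ell(\sigma)=\hat V(\sigma)-V^1(\sigma)\ge0$ be her loss. Let $M$ be the maximum of $W_c$ on $[\el/2,1]\times K$, and let $\Lambda\ge1$ be a Lipschitz constant of $U$ in $\varphi$.

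\emph{Step 1: a cheap plan.} For $0<\gamma\le\el/2$, give the Bayesian $\gamma(2\Lambda)^{-|\tau|}$ at each history $\sigma\tau$. By backward induction from the terminal values $\hat V$, and Lemma \ref{basic}, her loss at $\sigma$ is at most $\sum_t\Lambda^tM\gamma(2\Lambda)^{-t}=2M\gamma$. His value at $\sigma$ is $\log\gamma-C_1$, for a constant $C_1$.

\emph{Step 2: existence.} Fix a small $\ell_0>0$. On the compact set of allocations with $\ell(\varnothing)\le\ell_0$, maximize the upper semicontinuous function $V^0(\varnothing)$. Among the maximizers, maximize $V^1(\varnothing)$. The result is Pareto efficient. It has $V^1(\varnothing)>a$, and $V^0(\varnothing)>-\infty$ by Step 1. It is therefore an optimum, and $c^0(\varnothing)\inf W_c\le\ell(\varnothing)\le\ell_0$.

\emph{Step 3: her loss is of the order of his consumption.} Take an optimum and a history with $c^0(\sigma)\le\el/2$, so that $m^1(\sigma)\le M$. Since $m^1/m^0=m^1c^0/(1-\delta)$, \eqref{incr} gives
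\begin{equation}\label{growth}
c^0(\sigma\tau)\le C_2\,C^{|\tau|}c^0(\sigma).
\end{equation}
Hence $V^0(\sigma)\le\log c^0(\sigma)+C_3$. The plan of Step 1 with $\gamma=\min\{\ell(\sigma)/2M,\el/2\}$ leaves her no worse off, so efficiency gives $V^0(\sigma)\ge\log\gamma-C_1$. Because $\ell\le b-a$, this $\gamma$ is at least a fixed multiple of $\ell(\sigma)$. We conclude that
\begin{equation}\label{loss}
\ell(\sigma)\le C_4\,c^0(\sigma).
\end{equation}
None of these constants depends on the optimum or on $\sigma$.

\emph{Step 4: linearization.} Suppose the claim fails for some $\eta$. Then it fails along a sequence of optima and histories $\sigma_n$, with $x$ and $s$ fixed and $\varepsilon_n=c^0(\sigma_n)\to0$. By \eqref{incr} and \eqref{growth}, we may assume that $c^0(\sigma_ns)/\varepsilon_n\to\xi\in(0,\infty)$, where
\begin{equation}\label{neq}
\delta p_x(s)/\xi\ne d_x(s)\,m_{xs}/m_x .
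\end{equation}
By \eqref{growth} and \eqref{loss}, both $c^0$ and $\ell$ are $O(\varepsilon_n)$ at $\sigma_n$ and at the next two dates.

Fix small real numbers $y$ and $y'$. Raise the Bayesian's consumption by $\varepsilon_ny$ at $\sigma_n$ and by $\varepsilon_ny'$ at $\sigma_ns$, at her expense. Her value at $\sigma_ns$ changes by $-m_{xs}\varepsilon_ny'+o(\varepsilon_n)$. The old and new arguments of $U$ at $\sigma_n$ are both within $O(\varepsilon_n)$ of $(e_x,\varphi_x)$, where $U$ is differentiable. So her value at $\sigma_n$ changes by
\[
-\varepsilon_n\big(m_xy+d_x(s)m_{xs}y'\big)+o(\varepsilon_n).
\]
His changes by
\[
(1-\delta)\big[\log(1+y)+\delta p_x(s)\log(1+y'/\xi)\big]+o(1).
\]
By \eqref{neq}, some small $(y,y')$ makes both changes positive for large $n$. This contradicts efficiency.
\end{proof}

\subsubsection{Duality between scales and economies}

Fix $\zeta$. Let $D$ be the dense set of interior points of $K_\zeta^S$ at which $I$ is differentiable. For $\alpha=(c,\varphi)\in Z_\zeta\times D$, put
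\[
v(\alpha)=U(c,\varphi),\qquad d(\alpha)=W_z(c,I(\varphi))\nabla I(\varphi).
\]
Let $F:(0,\infty)^S\times\R^S\to\R$ be monotone in its second argument, with
\[
F(d,y+k)=F(d,y)+k,\qquad |F(d,y)-F(d',y)|\le\|\log d-\log d'\| .
\]
Write $C(K_\zeta)$ for the continuous functions on $K_\zeta$, and define
\[
\theta^*=\inf_{\chi\in C(K_\zeta)}\ \sup_{\alpha=(c,\varphi)}\big\{F(d(\alpha),\chi(\varphi))-\chi(v(\alpha))\big\}.
\]

\begin{lemma}\label{duality}
If $\theta<\theta^*$, there are a regime structure and $f:X\to\R$ such that $F(d_x,f(x\cdot))>f(x)+\theta$ for all $x$, where $f(x\cdot)=(f(xs))_{s\in S}$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ with $\theta+3\eta<\theta^*$. Since $W_c$ is bounded away from zero and $\log W_z$ is uniformly continuous, there is $\rho>0$ with the following property.
\begin{itemize}
\item[($*$)] If $\alpha=(c,\varphi)$ and $|v-v(\alpha)|\le3\rho$, then some $c'\in(0,1)$ satisfies $U(c',\varphi)=v$ and $|\log W_z(c',I(\varphi))-\log W_z(c,I(\varphi))|\le\eta$.
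\end{itemize}
By regularity, $H=\sup_\alpha|F(d(\alpha),0)|$ is finite. For $M>0$, define an operator on $C(K_\zeta)$ by
\[
(T\chi)(v)=\sup_{\alpha=(c,\varphi)}\Big\{F(d(\alpha),\chi(\varphi))-M\big(|v-v(\alpha)|-\rho\big)^+\Big\}.
\]

\emph{Step 1: an eigenfunction.} The operator is monotone and commutes with the addition of constants, and $T\chi$ is $M$-Lipschitz. Each $v\in K_\zeta$ equals $W(c,v)$ for some $c\in Z_\zeta$, so it is within $\rho$ of some $v(\alpha)$. Hence $|T0|\le H$.

For $\lambda\in(0,1)$, the contraction $\chi\mapsto T(\lambda\chi)$ has a fixed point $\chi_\lambda$, and $(1-\lambda)|\chi_\lambda|\le H$. By Arzel\`a--Ascoli, along some sequence $\lambda\to1$, we have $\chi_\lambda-\max\chi_\lambda\to\chi$ uniformly and $(1-\lambda)\max\chi_\lambda\to\theta_M$. In the limit,
\[
T\chi=\chi+\theta_M,\qquad \max\chi=0,\qquad |\theta_M|\le H.
\]
Evaluating at $v=v(\alpha)$, for each $\alpha$, shows that $\theta_M\ge\theta^*$.

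\emph{Step 2: a bound independent of $M$.} Let $\varphi\in D$ approach a constant $z\in K_\zeta$ in the supremum defining $T\chi$. This gives
\[
\chi(v)\ge\chi(z)-2H\qquad\text{whenever }c\in Z_\zeta\text{ and }|v-W(c,z)|\le\rho .
\]
By Lemma \ref{basic}, there is $n\geq1$, independent of $M$ and $z$, such that the interval $\{W(c,\cdot)^n(z):c\in Z_\zeta\}$ comes within $\rho$ of every point of $K_\zeta$. Start from a maximizer of $\chi$ and apply the last inequality $n$ times. We get $\chi\ge-2Hn$.

Now fix $M$ with $M\rho>2Hn+2H+\eta$. Suppose $\alpha=(c,\varphi)$ attains the supremum in $(T\chi)(v)$ up to $\eta$. Since $F(d(\alpha),\chi(\varphi))\le H$, its penalty is at most $2Hn+2H+\eta$. Therefore
\begin{equation}\label{near}
|v-v(\alpha)|\le2\rho,\qquad F(d(\alpha),\chi(\varphi))\ge\chi(v)+\theta^*-\eta .
\end{equation}

\emph{Step 3: finitely many regimes.} Choose a finite set $N\subset K_\zeta$ and a map $v\mapsto[v]\in N$ with $|v-[v]|\le\rho$ and $|\chi(v)-\chi([v])|\le\eta$. For each $r\in N$, choose $\alpha^r=(c^r,\varphi^r)$ satisfying \eqref{near} at $v=r$.

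Let $X=N\times S$. For $x=(r,s)$, put $v_x=\varphi^r(s)$ and $r'=[v_x]$, and define
\[
\varphi_x=\varphi^{r'},\qquad xs'=(r',s'),\qquad f(x)=\chi(v_x).
\]
Since $|v_x-v(\alpha^{r'})|\le3\rho$, property ($*$) provides $e_x\in(0,1)$ with $U(e_x,\varphi_x)=v_x$ and $\|\log d_x-\log d(\alpha^{r'})\|\le\eta$. Then $\varphi_x(s')=v_{xs'}=U(e_{xs'},\varphi_{xs'})$, so this is a regime structure. Finally, $f(x\cdot)=\chi(\varphi^{r'})$, and \eqref{near} gives
\[
F(d_x,f(x\cdot))\ge\chi(r')+\theta^*-2\eta\ge f(x)+\theta^*-3\eta>f(x)+\theta.\qedhere
\]
\end{proof}

We apply Lemma \ref{duality} through the following observation. For $\alpha=(c,\varphi)$, the gradient of $U^\psi(c,\cdot)$ at $\psi(\varphi)$ is
\begin{equation}\label{grad}
g=\psi'(v(\alpha))\,d(\alpha)/\psi'(\varphi).
\end{equation}
The function $U^\psi(c,\cdot)$ is Lipschitz on a box, and \eqref{grad} holds almost everywhere. Integrate along almost every segment in a given direction, and then use continuity. It follows that
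\begin{equation}\label{integrate}
B_\zeta(\psi)\le\sup_\alpha\sum_sg(s),\qquad \Gamma_\zeta(\psi,p)\ge\inf_\alpha G_p(g/p),
\end{equation}
where the second inequality also uses \eqref{amgm}.

\subsection{Proofs of the results in the main text}

\subsubsection{Survival indices}

\begin{proof}[Proof of Theorem \ref{main}]
Call the Bayesian $0$ and the recursive trader $1$.

(i) Fix an optimum, $B\in(\du,\delta)$, and $\varepsilon>0$. All values $V^1(\sigma)$ lie in $(a,\nu(\bar e)]$, and $V^1(\sigma)\ge W(\varepsilon,a)>a$ when $c^1(\sigma)\ge\varepsilon$. So some compact interval $J\subset(a,b)$ contains $V^1(\varnothing)$ and every $V^1(\sigma)$ with $c^1(\sigma)\ge\varepsilon$. Take $\zeta_0$ and $n$ from Lemma \ref{harnack}.

Given a date $t$, choose $\zeta\le\zeta_0$ so small that her consumption and values up to date $t$ are interior to $Z_\zeta$ and $K_\zeta$. Choose $\psi$ with $B_\zeta(\psi)\le B$, and let $R=m^0/(\psi'(V^1)m^1)$. Lemma \ref{exchange}, with $i=0$ and $A=\delta E_{p_\sigma}$, gives $\delta E_{p_\sigma}R(\sigma\cdot)\le BR(\sigma)$ for $|\sigma|<t$. Thus $E[R_t/R_0]\le(B/\delta)^t$.

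On $\{c^1_t\ge\varepsilon\}$, the ratio $m^0_t/m^1_t$ is bounded away from zero. By Lemma \ref{harnack}, so is $\psi'(V^1_0)/\psi'(V^1_t)$, with a bound that does not depend on $t$, $\zeta$ or $\psi$. Hence $R_t/R_0\ge\kappa$ on this event, for some $\kappa>0$ independent of $t$. So $P(c^1_t\ge\varepsilon)\le\kappa^{-1}(B/\delta)^t$, and the Borel--Cantelli lemma concludes.

(ii) Choose $\zeta$ with $\inf_\psi B_\zeta(\psi)>\delta$, and let $F(d,y)=\log\sum_sd(s)e^{y(s)}$. For the scale with $\psi'=e^{-\chi}$, \eqref{grad} gives
\[
F(d(\alpha),\chi(\varphi))-\chi(v(\alpha))=\log\sum_sg(s).
\]
So $\theta^*>\log\delta$, by \eqref{integrate}. Lemma \ref{duality} provides a regime structure with
\[
N_x:=\sum_sd_x(s)e^{f(xs)}>\delta e^{f(x)}\qquad\text{for all }x.
\]
Let the true law be $p_x(s)=d_x(s)e^{f(xs)}/N_x$. Since $X$ is finite, there is $\eta>0$ such that, for all $x$ and $s$,
\[
\log\frac{\delta p_x(s)}{d_x(s)}=\log\frac{\delta}{N_x}+f(xs)\le f(xs)-f(x)-2\eta .
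\]
By Lemma \ref{invasion}, $Y=\log(m_xc^0)-f(x)$ falls by at least $\eta$ in every state whenever it is below some threshold. If it starts below that threshold, $c^0_t\to0$ geometrically on every path.

(iii) Choose $\zeta$ with $[\el,\bar e]\subseteq[3\zeta,1-3\zeta]$, and $\psi$ with $\Gamma=\Gamma_\zeta(\psi,p)>\delta$. Extend $\psi$ to a scale on $K$, and let $R=\psi'(V^1)m^1/m^0$. By \eqref{incr}, $\log R$ has bounded increments. Moreover, $R$ is small exactly when $c^0$ is small. Both facts hold uniformly over optima.

Hence, for each $T$, there is $r>0$ such that $R(\sigma)\le r$ implies $c^1\in Z_{2\zeta}$ at $\sigma$ and for the next $T$ dates. Plans with values in $Z_{2\zeta}$ have utility in $K_{2\zeta}\subset\operatorname{int}K_\zeta$. So, for $T$ large, Lemma \ref{basic} places $V^1(\sigma\cdot)$ in the interior of $K_\zeta^S$. Lemma \ref{exchange}, with $i=1$ and $A=\Gamma G_p$, now gives $\Gamma G_p(R(\sigma\cdot))\le\delta R(\sigma)$. The drift of $\log R$ is thus at most $\log(\delta/\Gamma)<0$ on $\{R\le r\}$. Apply Lemma \ref{drift}(i).

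(iv) Choose $\zeta$ with $\sup_\psi\Gamma_\zeta(\psi,p)<\delta$, and let $F(d,y)=E_p[\log(p/d)+y]$. For the scale with $\psi'=e^{\chi}$,
\[
F(d(\alpha),\chi(\varphi))-\chi(v(\alpha))=-\log G_p(g/p).
\]
So $\theta^*>-\log\delta$, by \eqref{integrate}. Lemma \ref{duality} provides a regime structure with
\[
E_p\big[\log(\delta p/d_x)+f(x\cdot)\big]>f(x)\qquad\text{for all }x.
\]
Let $p_x=p$. By Lemma \ref{invasion}, below some threshold $Y=\log(m_xc^0)+f(x)$ has bounded increments and positive drift. Lemma \ref{drift}(ii) gives $P(c^0_t\to0)=0$.

The last assertion of the theorem is part of Lemma \ref{invasion}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
Fix an optimum. Let $R=m^1/m^0$ and $d(\sigma)=\nabla_\varphi U(c^1(\sigma),V^1(\sigma\cdot))$. Consumption is interior and $U$ is $C^1$ there, so efficiency of transfers between $\sigma$ and $\sigma s$ gives
\[
R(\sigma\cdot)/R(\sigma)=\delta p/d(\sigma).
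\]
Fix $\eta>0$ such that $\delta e^{2\eta}<\dl(p)$ in case (i), and $\delta e^{-2\eta}>\du(p)$ in case (ii). Let $\tilde V$ and $\tilde d$ be the values and gradients of the plan $\tilde c=\zeta+(1-2\zeta)c^1$. The values $\tilde V$ are interior to $K_\zeta$. By Lemma \ref{basic} and uniform continuity, for small $\zeta$ we have $\|\log\tilde d(\sigma)-\log d(\sigma)\|\le\eta$ at all histories.

For a scale $\psi$ on $K_\zeta$, let $g(\sigma)$ be the gradient \eqref{grad} at $(\tilde c(\sigma),\tilde V(\sigma\cdot))$. The process $Y=\log R+\log\psi'(\tilde V)$ has bounded increments. Its drift is within $\eta$ of $\log\delta-\log G_p(g(\sigma)/p)$.

In case (i), choose $\psi$ with $\Gamma_\zeta(\psi,p)\ge\delta e^{2\eta}$. Differentiating in the direction $h=p/g$ gives $G_p(g/p)\ge\delta e^{2\eta}$. The drift is at most $-\eta$, so $R\to0$ almost surely by Lemma \ref{drift}(i), and the Bayesian vanishes. In case (ii), choose $\psi$ with $G_p(g/p)\le\delta e^{-2\eta}$ everywhere. Then $R\to\infty$ almost surely, and she vanishes.

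In case (iii), the second economy is that of Theorem \ref{main}(iv). For the first, let $F(d,y)=E_p[\log(d/p)+y]$. With $\psi'=e^{-\chi}$, the expression in the definition of $\theta^*$ equals $\log G_p(g/p)$. So $\theta^*>\log\delta$ for some $\zeta$. Lemmas \ref{duality} and \ref{invasion} give a Markov economy with $p_x=p$ in which, below some threshold, $\log(m_xc^0)-f(x)$ has bounded increments and uniformly negative drift. Apply Lemma \ref{drift}(i).
\end{proof}

\subsubsection{Absolute ambiguity attitudes}

\begin{proof}[Proof of Proposition \ref{limit}]
Let $R^j=m^0/m^j=u_0'(c^0)/u_j'(c^j)$. Lemma \ref{exchange} applies with $B=\beta$ and $A=\beta E_{p_\sigma}$. So $R^j$ is a positive supermartingale, and it converges almost surely to some $\lambda_j<\infty$.

By the definition of $R^j$ and concavity, the date-$t$ allocation maximizes $u_0(c^0)+\sum_jR^j_tu_j(c^j)$ subject to $\sum_ic^i=e_t$. For all weights in $[0,\infty)^N$ and all endowments in $[\el,\bar e]$, this problem has a unique solution, and that solution has $c^0>0$. By the maximum theorem the solution is continuous in the weights and the endowment, hence uniformly continuous on compact sets. Both claims follow.
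\end{proof}

\begin{proof}[Proof of Theorem \ref{absolute}]
Proposition \ref{limit} shows that (i) implies (iii). Lemma \ref{harnack} gives $\du\ge\beta$. If $\du>\beta$, Theorem \ref{main}(ii) applies to every $\delta\in[\beta,\min\{\du,1\})$. So (iii) implies (ii), and the last assertion holds.

It remains to show that (ii) implies (i). Take $\varphi$ and $\varphi+k$ in $(a,b)^S$, with $k>0$. Let $J\subset(a,b)$ be a compact interval whose interior contains their coordinates, and choose $c$ with $u(c)\in J$. Take $\zeta_0$ and $n$ from Lemma \ref{harnack}.

For each $\varepsilon>0$ there is a scale with $B_{\zeta_0}(\psi)\le\beta e^\varepsilon$. Since $W_z\equiv\beta$, Lemma \ref{harnack} lets us normalize it so that $1\le\psi'\le e^{n\varepsilon}$ on $J$. Put $k'=ke^{n\varepsilon}$. For small $\varepsilon$, we have $\varphi+k'\in J^S$ and
\[
\psi(\varphi+k)\le\psi(\varphi)+k'\le\psi(\varphi+k').
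\]
So $\psi(\varphi)+k'$ is in the domain of $U^\psi(c,\cdot)$. Since $U(c,\cdot)$ maps $J^S$ into $J$,
\[
\beta\big[I(\varphi+k)-I(\varphi)\big]\le U^\psi(c,\psi(\varphi)+k')-U^\psi(c,\psi(\varphi))\le\beta e^{(n+1)\varepsilon}k .
\]
Let $\varepsilon\to0$, and extend the inequality to $K^S$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Assume (i), and call the trader $1$. Let $j$ be a Bayesian, or a discounted trader with increasing absolute ambiguity aversion, with discount factor $\beta_j<\beta$. For $R=m^1/m^j$, Lemma \ref{exchange} gives $\beta G_p(R(\sigma\cdot))\le\beta_jR(\sigma)$. By \eqref{incr} and Lemma \ref{drift}(i), $R\to0$ almost surely, so $j$ vanishes. This proves (iii) and the first additional claim.

For the second, let $R=\sum_{j\ne1}m^1/m^j$. Lemma \ref{exchange} with $B=\beta$ shows that $-\log R$ has bounded increments and nonnegative drift. By Lemma \ref{drift}(ii), $P(R_t\to\infty)=0$. If she vanishes, then $m^1_t\to\infty$, while at each late date some rival's consumption is bounded away from zero. This forces $R_t\to\infty$. So she survives almost surely.

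Clearly (iii) implies (iv). Lemma \ref{harnack} gives $\dl(p)\le\beta$. If the inequality is strict, Theorem \ref{main}(iv) contradicts (iv). So (iv) implies (ii).

Assume (ii). Take $\varphi$ and $\varphi+h$ in $(a,b)^S$, with $h\ge0$, and choose $J$, $c$, $\zeta_0$ and $n$ as in the previous proof. For each $\varepsilon>0$ there is a scale with $\Gamma_{\zeta_0}(\psi,p)\ge\beta e^{-\varepsilon}$. By Lemma \ref{harnack}, we can normalize it so that $1\le\psi'\le e^{n\varepsilon}$ on $J$. Then
\begin{align*}
e^{n\varepsilon}\beta\big[I(\varphi+h)-I(\varphi)\big]
&\ge U^\psi(c,\psi(\varphi+h))-U^\psi(c,\psi(\varphi))\\
&\ge\beta e^{-\varepsilon}G_p\big(\psi(\varphi+h)-\psi(\varphi)\big)\ge\beta e^{-\varepsilon}G_p(h).
\end{align*}
Letting $\varepsilon\to0$ and using continuity gives (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{daaa}]
The first claim holds because $G_p(k)=k$ for constants. Suppose absolute ambiguity aversion is constant. Fix an interior $\varphi$ and a small constant $k>0$. For every sufficiently small $h\in\R^S$,
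\[
I(\varphi+h)-I(\varphi)=I(\varphi+h+k)-I(\varphi)-k\ge G_p(k+h)-k .
\]
Exchanging the roles of $\varphi$ and $\varphi+h$ gives $I(\varphi+h)-I(\varphi)\le k-G_p(k-h)$. Both bounds equal $E_ph+o(\|h\|)$. So $\nabla I=p$ throughout the interior, and $I=E_p$ by normalization and continuity.
\end{proof}

\subsubsection{Relative ambiguity attitudes}

\begin{proof}[Proof of Corollary \ref{bounds}]
For constants $y\le\varphi\le y'$ in the domain, \eqref{geo} gives
\[
y+G_p(\varphi-y)\le I(\varphi)\le y'-G_p(y'-\varphi).
\]
The right side tends to $E_p\varphi$ as $y'\to\infty$. The left side equals $G_p(\varphi)$ at $y=0$, and tends to $E_p\varphi$ as $y\to-\infty$. Finally, $E_p$ satisfies \eqref{geo} by \eqref{amgm}, and $G_p$ satisfies it because it is concave and positively homogeneous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{relative}]
In the scale $\log$, she is a discounted trader with felicity $\log u$ and regular certainty equivalent $\tilde I(\varphi)=\log I(e^\varphi)$. Her indices are unchanged. The absolute ambiguity aversion of $\tilde I$ is increasing, or constant, exactly when the relative ambiguity aversion of $I$ is. Also, $\tilde I=E_p$ exactly when $I=G_p$. Apply Theorems \ref{absolute} and \ref{stable} and Corollary \ref{daaa}.
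\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Alchian, A. (1950): ``Uncertainty, Evolution, and Economic Theory,'' \emph{Journal of Political Economy}, 58.
\item Anderson, E. (2005): ``The Dynamics of Risk-Sensitive Allocations,'' \emph{Journal of Economic Theory}, 125.
\item Baillon, A. and L. Placido (2019): ``Testing Constant Absolute and Relative Ambiguity Aversion,'' \emph{Journal of Economic Theory}, 181.
\item Beker, P. and S. Chattopadhyay (2023): ``If You're Not So Smart, Why Are You Rich? Robust Market Selection with General Recursive Preferences,'' working paper.
\item Blackwell, D. (1965): ``Discounted Dynamic Programming,'' \emph{Annals of Mathematical Statistics}, 36.
\item Blume, L. and D. Easley (2006): ``If You're So Smart, Why Aren't You Rich? Belief Selection in Complete and Incomplete Markets,'' \emph{Econometrica}, 74.
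\item Borovi\v{c}ka, J. (2020): ``Survival and Long-Run Dynamics with Heterogeneous Beliefs under Recursive Preferences,'' \emph{Journal of Political Economy}, 128.
\item Cerreia-Vioglio, S., P. Ghirardato, F. Maccheroni, M. Marinacci and M. Siniscalchi (2011): ``Rational Preferences under Ambiguity,'' \emph{Economic Theory}, 48.
\item Condie, S. (2008): ``Living with Ambiguity: Prices and Survival When Investors Have Heterogeneous Preferences for Ambiguity,'' \emph{Economic Theory}, 36.
\item Da Silva, P. (2011): ``On Asymptotic Behavior of Economies with Complete Markets: The Role of Ambiguity Aversion,'' working paper.
\item Dindo, P. (2019): ``Survival in Speculative Markets,'' \emph{Journal of Economic Theory}, 181.
\item Fabbri, F., G. Principi and L. Stanca (2024): ``Absolute and Relative Ambiguity Attitudes,'' arXiv:2406.01343.
\item Friedman, M. (1953): \emph{Essays in Positive Economics}, University of Chicago Press.
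\item Ghirardato, P. and M. Marinacci (2002): ``Ambiguity Made Precise: A Comparative Foundation,'' \emph{Journal of Economic Theory}, 102.
\item Guerdjikova, A. and E. Sciubba (2015): ``Survival with Ambiguity,'' \emph{Journal of Economic Theory}, 155.
\item Jenkinson, O. (2019): ``Ergodic Optimization in Dynamical Systems,'' \emph{Ergodic Theory and Dynamical Systems}, 39.
\item Klibanoff, P., M. Marinacci and S. Mukerji (2005): ``A Smooth Model of Decision Making under Ambiguity,'' \emph{Econometrica}, 73.
\item Koopmans, T., P. Diamond and R. Williamson (1964): ``Stationary Utility and Time Perspective,'' \emph{Econometrica}, 32.
\item Marinacci, M. and L. Montrucchio (2010): ``Unique Solutions for Stochastic Recursive Utilities,'' \emph{Journal of Economic Theory}, 145.
\item Rota, G.-C. and G. Strang (1960): ``A Note on the Joint Spectral Radius,'' \emph{Indagationes Mathematicae}, 22.
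\item Sandroni, A. (2000): ``Do Markets Favor Agents Able to Make Accurate Predictions?'' \emph{Econometrica}, 68.
\item Xue, J. (2020): ``Preferences with Changing Ambiguity Aversion,'' \emph{Economic Theory}, 69.
\end{list}

\end{document}
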